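\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Maps preserving quantum $\chi^2$-divergences]{Maps preserving general quantum $\chi^2$-divergences, with and without bijectivity}
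\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Geh\'er, Liu, Moln\'ar, Virosztek and Wong proved that, in finite dimensions, the bijective preservers of the quantum $\chi^2_\alpha$-divergence are the unitary and antiunitary conjugations. They asked whether bijectivity is needed and what happens for general quantum $\chi^2$-divergences. We answer both questions: every map preserving any of these divergences is such a conjugation, even if it is defined only on a set of positive measure. For maps defined on all positive definite operators, or on all nonsingular states, it suffices to preserve the associated Riemannian metric, with exactly one exception. In infinite dimensions we determine the surjective preservers on density operators and on positive definite cones of $C^*$-algebras with a faithful trace. There surjectivity is essential: we construct a nonaffine preserver of the state space whose range is commutative.
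\end{abstract}
\maketitle

\section{Introduction}

A basic question about any quantity attached to pairs of quantum states is which transformations leave it unchanged. The model answer is Wigner's theorem: a bijection of the rank-one projections on a complex Hilbert space which preserves the transition probability $\tr PQ$ has the form $A\mapsto UAU^*$ with $U$ unitary or antiunitary. We call maps of this form \emph{Wigner symmetries}, on whatever set of operators they act. This paper is about the preservers of quantum $\chi^2$-divergences.

Unless stated otherwise, $\cH$ is a complex Hilbert space of finite dimension $d\ge2$. We write $\cL^{sa}$, $\cL^+$ and $\cL^{++}$ for the selfadjoint, positive semidefinite and positive definite operators on $\cH$. The set of density operators is $\cS=\cS(\cH)$, and $\cM=\cS\cap\cL^{++}$. The support $\supp A$ is the orthogonal complement of the kernel of $A$. The Hilbert--Schmidt norm is $\|\cdot\|_2$, and $L_B,R_B$ are left and right multiplication by $B$.

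Many divergences are known to have only Wigner symmetries as preservers. Moln\'ar, Nagy and Szokol \cite{MNS} proved this for $f$-divergences on $\cS$, without assuming bijectivity. Virosztek \cite{Vir} treated bijections of $\cL^+$ and raised the nonbijective case as a problem. R\'enyi divergences were studied in \cite{GM}, further relative entropies in \cite{MN}, and the Bures and trace distances in \cite{MT}. Certain quasi-entropies on $C^*$-algebras were considered in \cite{MolC}. The divergences studied here were introduced by Temme, Kastoryano, Ruskai, Wolf and Verstraete \cite{TKRWV}.

\begin{definition}\label{def}
Let $\cK$ be the set of real analytic functions $k:(0,\infty)\to(0,\infty)$ with $k(1)=1$ and $k(1/t)=tk(t)$. Let $\cK_{op}$ consist of its operator monotone decreasing members. For $k\in\cK$ put $c(a,b)=k(a/b)/b$. If $B\in\cL^+$ has spectral projections $P_a$, let
\[
q_B(X)=\sum_{a,b\in\sigma(B)\setminus\{0\}}c(a,b)\tr P_aXP_bX\qquad(X\in\cL^{sa}).
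\]
The quantum $\chi^2_k$-divergence of $A,B\in\cL^+$ is $K_k(A\|B)=q_B(A-B)$ if $\supp A\subseteq\supp B$, and $\infty$ otherwise.
\end{definition}

\begin{remark}
Operator monotone functions are analytic, so $\cK_{op}$ is exactly the class used in \cite{TKRWV}. For these $k$ the forms $q_B$ are the monotone metrics of Petz \cite{Petz}. The $\chi^2_\alpha$-divergence $\tr B^{-\alpha}(A-B)B^{\alpha-1}(A-B)$ corresponds to $k_\alpha(t)=(t^{-\alpha}+t^{\alpha-1})/2$, $\alpha\in[0,1]$. The function $k_0(t)=(1+t)/2t$, for which $q_B(X)=\tr B^{-1}X^2$, will need separate treatment.

The function $c$ is symmetric and $c(a,a)=1/a$. Hence $q_{tB}=q_B/t$, $q_B(B)=\tr B$, and
\begin{equation}\label{expand}
K_k(A\|B)=q_B(A)-2\tr A+\tr B\qquad(\supp A\subseteq\supp B).
\end{equation}
Since $K_k(A\|B)=0$ only for $A=B$, every preserver is injective. On $\cL^{++}$ the form $q_B$ is given by the operator $c(L_B,R_B)=R_B^{-1}k(L_BR_B^{-1})$, so it depends real analytically on $B$.
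\end{remark}

The starting point of this work is the theorem of Chen, Geh\'er, Liu, Moln\'ar, Virosztek and Wong \cite{CGLMVW} that the bijections of $\cL^{++}$, $\cL^+$ and $\cS$ preserving a $\chi^2_\alpha$-divergence are Wigner symmetries. Their paper ends with two problems: to remove bijectivity, and to treat all $k\in\cK_{op}$. We have not found a solution of either in the literature, apart from the case $k=k_0$ on $\cS$, which falls under \cite{MNS}. We solve the two problems together, and then examine how far the conclusion extends.

\section{The main results}

Wigner symmetries preserve every $K_k$. Our main theorem is the converse, with no regularity assumed of the map and almost none of its domain.

\begin{theorem}\label{main}
Let $k\in\cK$ and let $\cX$ be $\cL^+$ or $\cS$. Let $E\subseteq\cX$ be a set whose closure has positive Lebesgue measure in the affine hull of $\cX$. If a map $\phi:E\to\cX$ satisfies
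\[
K_k(\phi(A)\|\phi(B))=K_k(A\|B)\qquad(A,B\in E),
\]
then there is a unitary or antiunitary operator $U$ on $\cH$ such that
\[
\phi(A)=UAU^*\qquad(A\in E).
\]
In particular, every $K_k$-preserving self-map of $\cL^{++}$, $\cL^+$, $\cS$ or $\cM$ is a Wigner symmetry.
\end{theorem}

Some condition on $E$ is necessary, since every injection of the set of pure states into itself is a preserver.

The next result shows that for globally defined maps only the behaviour of the divergence near the diagonal matters. Call a smooth Riemannian metric $g$ on $\cM$ or $\cL^{++}$ a \emph{Fisher metric} if it is invariant under unitary conjugations and $g_B(X,X)=\tr B^{-1}X^2$ for all tangent vectors $X$ commuting with $B$. On $\cL^{++}$ we also require $g_{tB}=g_B/t$. Each $k\in\cK$ gives a Fisher metric $g_B(X,X)=q_B(X)$. The function $k(t)=4/(1+\sqrt t)^2$ gives the \emph{Wigner--Yanase metric}, which is the pull-back of the Euclidean metric under $A\mapsto2A^{1/2}$, see \cite{GI}.

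\begin{theorem}\label{riem}
Let $g$ be a Fisher metric on $\cX$, where $\cX$ is $\cM$ or $\cL^{++}$. Then every local isometry $\phi:\cX\to\cX$ is a Wigner symmetry, unless $\cX=\cL^{++}$ and $g$ is the Wigner--Yanase metric. In that case the local isometries are exactly the maps
\[
A\mapsto(UA^{1/2}U^*+C)^2,
\]
where $U$ is unitary or antiunitary and $C\in\cL^+$.
\end{theorem}

The exceptional maps, taken on $\cL^+$, preserve $\|A^{1/2}-B^{1/2}\|_2^2$, which is the $f$-divergence for $f(t)=(\sqrt t-1)^2$. So bijectivity cannot be omitted from the theorem of \cite{Vir} for every $f$. On states there is no exception, and we obtain the following.

\begin{corollary}\label{dpi}
Let $D:\cM\times\cM\to[0,\infty)$ vanish on the diagonal and be smooth near it. Assume that
\begin{enumerate}
\item[(i)] $D(\Gamma(A)\|\Gamma(B))\le D(A\|B)$ for every completely positive trace preserving map $\Gamma$ with $\Gamma(\cM)\subseteq\cM$;
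\item[(ii)] for some $\kappa>0$ we have $D(B+tX\|B)=\kappa t^2\tr B^{-1}X^2+o(t^2)$ whenever $X\in\cL^{sa}$ is traceless and commutes with $B$.
\end{enumerate}
Then every map $\phi:\cM\to\cM$ preserving $D$ is a Wigner symmetry.
\end{corollary}

This covers at once the Umegaki and Belavkin--Staszewski relative entropies, the Jensen--Shannon divergence, and the Petz and sandwiched R\'enyi divergences of finite positive order in their data processing ranges.

We turn to infinite dimensions. Let $\cA$ be a unital $C^*$-algebra with a faithful positive trace $\tau$, and let $\cA^{++}$ be the set of its positive invertible elements. For $A,B\in\cA^{++}$ define $q_B(X)=\langle c(L_B,R_B)X,X\rangle$ in $L^2(\cA,\tau)$ and $K_k(A\|B)=q_B(A-B)$. Then \eqref{expand} holds with $\tau$ in place of $\tr$.

\begin{theorem}\label{cstar}
Let $k\in\cK$, and let $\cA,\cB$ be unital $C^*$-algebras with faithful positive traces $\tau,\omega$. A surjective map $\phi:\cA^{++}\to\cB^{++}$ preserves $K_k$ if and only if
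\[
\phi(A)=CJ(A)\qquad(A\in\cA^{++}),
\]
where $J:\cA\to\cB$ is a Jordan $*$-isomorphism, $C\in\cB^{++}$ is central, and $\omega(CJ(X))=\tau(X)$ for all $X\in\cA$.
\end{theorem}

Definition \ref{def} also applies to density operators on an infinite dimensional space, where the series of nonnegative terms defining $q_B$ may diverge. In view of Theorem \ref{main}, one might expect nonsurjective preservers there to be at least affine, like $A\mapsto A\otimes D$ for a fixed state $D$. This is false.

\begin{theorem}\label{inf}
Let $\cH$ be separable and infinite dimensional, and let $k\in\cK_{op}$.
\begin{enumerate}
\item[(a)] Every surjective map $\cS(\cH)\to\cS(\cH)$ preserving $K_k$ is a Wigner symmetry.
\item[(b)] There is a nonaffine map $\cS(\cH)\to\cS(\cH)$ preserving $K_k$ all of whose values are diagonal in one fixed orthonormal basis.
\end{enumerate}
\end{theorem}

\section{Proofs}

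We write $K$ for $K_k$. Two standard facts will be used repeatedly. First, a nonzero real analytic function on a connected open set vanishes only on a null set. Second, by Kadison's theorem \cite{Kad}, a linear order isomorphism between the selfadjoint parts of unital $C^*$-algebras has the form $X\mapsto TJ(X)T$, with $T$ positive invertible and $J$ a Jordan $*$-isomorphism. On $\cL^{sa}$ these are the maps $X\mapsto NXN^*$ with $N$ invertible and linear or conjugate-linear.

We also need two lemmas.

\begin{lemma}\label{span}
Let $W$ be the real linear span of the forms $q_B$, $B\in\cL^{++}$. If $k=k_0$, then $W$ consists of the forms $X\mapsto\tr YX^2$ with $Y\in\cL^{sa}$. Otherwise $W$ is the space of all real quadratic forms on $\cL^{sa}$.
\end{lemma}

\begin{proof}
The first statement is clear. Suppose $k(t)\ne k_0(t)$, so that $t\ne1$. For a projection $P$ and $Q=I-P$ put $u=\tr PXPX$, $v=\tr QXQX$ and $w=\tr PXQX$. Then
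\[
q_I=u+v+2w,\quad q_{tP+Q}=\frac ut+v+2k(t)w,\quad q_{P+tQ}=u+\frac vt+2k(t)w.
\]
Hence
\[
q_{tP+Q}+q_{P+tQ}-(1+1/t)q_I=4(k(t)-k_0(t))w.
\]
So $w\in W$, then $u\pm v\in W$, and finally $u\in W$.

Applying this to orthogonal projections $P,P'$ and to $P+P'$ gives $\tr PXP'X\in W$. By the spectral theorem, $\tr YXYX\in W$ for all $Y\in\cL^{sa}$. By polarization, $\tr YXZX$ lies in the complex span of $W$ for all operators $Y,Z$. With matrix units $e_{ij}$ we have
\[
(\tr YX)^2=\sum_{i,j}\tr e_{ij}YXe_{ji}YX.
\]
Thus $W$ contains the square of every real linear functional, and these squares span all quadratic forms.
\end{proof}

\begin{lemma}\label{rat}
Let $F=G/r$, where $G$ is a polynomial in one variable with bounded selfadjoint operators as coefficients, and $r\neq0$ is a real polynomial with only real zeros. If $F^2$ is a polynomial of degree at most two, then $F$ is affine.
\end{lemma}

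\begin{proof}
For real $t$ with $r(t)\ne0$ we have $\|F(t)\|^2=\|F(t)^2\|=O(1+t^2)$. So $F$ has no poles and grows at most linearly.
\end{proof}

\subsection{Proof of Theorem \ref{main} --- part one}

In this part we show that $\phi$ is affine on the nonsingular elements of $E$.

For states $A,B$ and $s,t>0$, formula \eqref{expand} gives
\[
K(tA\|sB)=\frac{t^2}{s}\bigl(K(A\|B)+1\bigr)-2t+s.
\]
So if $\cX=\cS$, then $tA\mapsto t\phi(A)$ is a preserver on $\{tA:t>0,\ A\in E\}$, whose closure has positive measure in $\cL^{sa}$. We may therefore assume $\cX=\cL^+$. Put $E_0=E\cap\cL^{++}$. The closure of $E_0$ has positive measure, so a real analytic function on $\cL^{++}$ which vanishes on $E_0$ is zero.

Let $V$ be the span of the polynomials $X\mapsto q_B(X-B)$ on $\cL^{sa}$, where $B\in\cL^{++}$. Replacing $B$ by $tB$ in \eqref{expand} and varying $t$, we see that
\[
V=W\oplus\R\tr\oplus\,\R1.
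\]
The polynomials with $B\in E_0$ already span $V$. Indeed, a linear functional on $V$ annihilating them defines an analytic function of $B$ which vanishes on $E_0$.

The next claim is a dimension count, of the kind used for trace identities in \cite{HLSTZ}.

\begin{claim}\label{count}
We have $\phi(E_0)\subseteq\cL^{++}$. For every $v\in V$, the function $v\circ\phi$ agrees on $E_0$ with an element of $V$.
\end{claim}

\begin{proof}
For $A,B\in E_0$ the value $K(\phi(A)\|\phi(B))$ is finite. So all elements of $\phi(E_0)$ have the same support $\cH_0$, which is nonzero since $\phi$ is injective. Let $V_0$ be the analogue of $V$ for $\cH_0$. The identities $K(\cdot\|B)=K(\phi(\cdot)\|\phi(B))$ for $B\in E_0$ show that
\[
\{v|_{E_0}:v\in V\}\subseteq\{v\circ\phi|_{E_0}:v\in V_0\}.
\]
The left side has dimension $\dim V$ and the right side at most $\dim V_0$. By Lemma \ref{span}, $\dim V_0<\dim V$ if $\cH_0\ne\cH$. Hence $\cH_0=\cH$, and the inclusion is an equality.
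\end{proof}

\begin{claim}
There is an affine map $\Phi:\cL^{sa}\to\cL^{sa}$ which agrees with $\phi$ on $E_0$.
\end{claim}

\begin{proof}
Suppose first that $k\ne k_0$, and let $\ell$ be a real linear functional on $\cL^{sa}$. The space $V$ contains $\tr$, $\ell\cdot\tr$ and $\ell^2$. By Claim \ref{count}, their compositions with $\phi$ agree on $E_0$ with polynomials $p_0,p_1,p_2$ of degree at most two. The identity $p_1^2=p_0^2p_2$ holds on $E_0$, hence everywhere, and $p_0>0$ on $E_0$. By unique factorization $p_0$ divides $p_1$. The quotient has square $p_2$, so it has degree at most one. It agrees with $\ell\circ\phi$ on $E_0$, as required.

Now let $k=k_0$. By Claim \ref{count}, $\phi(A)^2=\Pi(A)$ on $E_0$ for an operator valued polynomial $\Pi$ of degree at most two. We repeat the dimension count in the other variable. The functions $K(A\|\cdot)$ on $\cL^{++}$ span the finite dimensional space
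\[
V'=\{B\mapsto\tr YB^{-1}+a\tr B+b:\ Y\in\cL^{sa},\ a,b\in\R\},
\]
and those with $A\in E_0$ suffice. As before, $v\circ\phi$ agrees on $E_0$ with an element of $V'$ for every $v\in V'$. Therefore $\phi(A)^{-1}=\Sigma(A)/\det A$ on $E_0$ for a polynomial $\Sigma$.

Thus $\phi$ agrees on $E_0$ with $\Phi=\Pi\Sigma/\det$. The identities $(\Pi\Sigma)^*=\Pi\Sigma$ and $(\Pi\Sigma)^2=(\det)^2\,\Pi$ extend from $E_0$ to $\cL^{sa}$. If $A\in\cL^{++}$ and $X\in\cL^{sa}$, the polynomial $\det(A+tX)$ has only real zeros. By Lemma \ref{rat}, $\Phi$ is affine on every segment in $\cL^{++}$, so it is the restriction of an affine map.
\end{proof}

\subsection{Proof of Theorem \ref{main} --- part two}

It remains to identify $\Phi$ and to deal with the singular elements of $E$.

\begin{claim}
The map $\Phi$ is a Wigner symmetry.
\end{claim}

\begin{proof}
Let $\Lambda$ be the linear part of $\Phi$. The set $\mathcal O=\cL^{++}\cap\Phi^{-1}(\cL^{++})$ is open and convex, and it contains $E_0$. For $B\in E_0$, the polynomials $q_{\Phi(B)}(\Lambda(A-B))$ and $q_B(A-B)$ in $A$ agree on $E_0$. Hence
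\begin{equation}\label{iso}
q_{\Phi(B)}(\Lambda X)=q_B(X)\qquad(X\in\cL^{sa}).
\end{equation}
In particular $\Lambda$ is invertible. The boundary of a convex set is null, so $\overline{E_0}\cap\mathcal O$ has positive measure. By analyticity, \eqref{iso} holds for all $B\in\mathcal O$.

The norm of the form $q_B$ is locally bounded on $\cL^{++}$ and is at least $1/\lambda_{\min}(B)$, where $\lambda_{\min}$ is the least eigenvalue. So \eqref{iso} excludes a boundary point $B$ of $\mathcal O$ at which exactly one of $B$ and $\Phi(B)$ is singular. Thus $\mathcal O$ is both open and closed in each of the connected sets $\cL^{++}$ and $\Phi^{-1}(\cL^{++})$, and it equals both.

It follows that $\Phi$ maps $\cL^+$ onto itself and fixes its only extreme point $0$. By Kadison's theorem $\Phi(A)=NAN^*$. Taking $X=B$ in \eqref{iso} gives $\tr\Phi(B)=\tr B$, so $N$ is unitary or antiunitary.
\end{proof}

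Composing with $\Phi^{-1}$, we may assume that $\phi$ fixes $E_0$ pointwise. For $A\in E$ we then have $K(\phi(A)\|B)=K(A\|B)$ for all $B\in E_0$. Hence $v(\phi(A))=v(A)$ for all $v\in V$. In both cases of Lemma \ref{span} this gives $\tr Y\phi(A)^2=\tr YA^2$ for all $Y\in\cL^{sa}$, so $\phi(A)=A$. Theorem \ref{main} is proved.

\subsection{Proofs of Theorem \ref{riem} and Corollary \ref{dpi}}

We use the coordinate $S=A^{1/2}$ and the metric $h=g/4$, and keep the name $\phi$ for the map in this coordinate. The Wigner--Yanase metric becomes the Euclidean metric $\tr XY$. The set $\cM$ becomes the part of the unit sphere lying in $\cL^{++}$. If $\cX=\cM$, we extend $h$ to $\cL^{++}$ as the cone metric $dr^2+r^2h$, where $r=\|S\|_2$, and we extend $\phi$ homogeneously.

In either case $\phi$ is now a local isometry of $(\cL^{++},h)$. The metric is unitarily invariant, $h_{tS}=h_S$ for $t>0$, and $h_S(X,X)=\tr X^2$ if $XS=SX$. Averaging over the diagonal unitaries in a common eigenbasis of $S$ and $X$ gives
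\begin{equation}\label{grad}
h_S(X,Y)=\tr XY\qquad(XS=SX,\ Y\in\cL^{sa}).
\end{equation}
The diagonal matrices in any basis form the fixed point set of a group of isometries. They are therefore totally geodesic, and $h$ is Euclidean on them. So the lines $S+tX$ with $XS=SX$ are geodesics.

Put $\rho(S)=\frac12\tr S^2$. By \eqref{grad} its gradient is the vector field $S$. The flow of this field consists of dilations, which are homotheties of $h$. Hence
\begin{equation}\label{hess}
\operatorname{Hess}\rho=h,\qquad|\nabla\rho|^2=2\rho.
\end{equation}

\begin{claim}\label{rho}
If $h$ is not the Euclidean metric, then $\rho\circ\phi=\rho$.
\end{claim}

\begin{proof}
By \eqref{hess}, $\rho\circ\phi-\rho$ has zero Hessian. It is therefore affine along each geodesic $I+tX$, so it has the form $u_Y+b$ with $u_Y(S)=\tr YS$. The operators $Y\in\cL^{sa}$ for which $u_Y$ has zero Hessian form a unitarily invariant linear subspace. If this subspace is nonzero, it contains $I$ or all traceless operators.

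Suppose it contains $I$. By \eqref{grad}, $\nabla u_I$ is the constant field $I$. It is parallel, hence a Killing field. So $h_S=h_{S+tI}=h_{I+S/t}$ for $t>0$, and letting $t\to\infty$ shows that $h$ is Euclidean.

Suppose it contains all traceless $Y$. Then $|\nabla u_Y|^2$ is constant and equal to its value $\tr Y^2$ at $I$. In an eigenbasis of $S$, \eqref{grad} shows that the operator representing $h_S$ is the identity on diagonal matrices and leaves the space of matrices with zero diagonal invariant. The latter are traceless, so the inverse of this operator is the identity on them too. Again $h$ is Euclidean.

Thus $\rho\circ\phi=\rho+b$. The second formula in \eqref{hess} gives $2\rho=|\nabla(\rho\circ\phi)|^2=2\rho\circ\phi$.
\end{proof}

\begin{claim}\label{lmin}
For every $S\in\cL^{++}$ we have $\lambda_{\min}(\phi(S))\ge\lambda_{\min}(S)$.
\end{claim}

\begin{proof}
Let $S(t)$ be a smooth curve of unit speed. The function $\lambda_{\min}(S(t))$ is locally Lipschitz. Where it is differentiable, its derivative is $\tr PS'(t)$ for a rank-one projection $P$ onto a lowest eigenvector. By \eqref{grad} this has modulus at most one. The function $\|S(t)\|_2$ is also $1$-Lipschitz.

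Hence a unit speed geodesic from $S$ cannot leave all compact subsets of $\cL^{++}$ before time $\lambda_{\min}(S)$, and so it is defined on $[0,\lambda_{\min}(S))$. Every geodesic from $\phi(S)$ starts as the image of one from $S$, so the unit speed ones are also defined on this interval. But if $P$ projects onto a lowest eigenvector of $\phi(S)$, the geodesic $\phi(S)-tP$ ends at $t=\lambda_{\min}(\phi(S))$.
\end{proof}

If $h$ is not Euclidean, the two claims give $\phi(I)\ge I$ and $\|\phi(I)\|_2=\|I\|_2$, so $\phi(I)=I$. Following the geodesics from $I$, we get $\phi(I+X)=I+d\phi_I(X)$ whenever $I+X\in\cL^{++}$. Consequently
\[
\phi(S)=T(S)+C,
\]
with $T$ linear and orthogonal for the Hilbert--Schmidt product. If $h$ is Euclidean, this form holds because $\cL^{++}$ is connected.

Since $\phi(tS)$ is positive for all $t>0$, we have $C\ge0$ and $T(\cL^+)\subseteq\cL^+$. The cone $\cL^+$ is self-dual, so $T^{-1}=T^*$ is positive as well. By Kadison's theorem $T(S)=NSN^*$. As $T$ preserves the norms of rank-one projections, $N$ is unitary or antiunitary. If $h$ is not Euclidean, or if $\cX=\cM$, then $\rho\circ\phi=\rho$, which forces $C=0$. In the remaining case every $C\ge0$ gives a local isometry. This proves Theorem \ref{riem}.

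\begin{proof}[Proof of Corollary \ref{dpi}]
Define $g$ by $D(B+tX\|B)=\kappa t^2g_B(X,X)+o(t^2)$. It is smooth, and unitarily invariant by (i). Apply (i) to the projection onto the diagonal in an eigenbasis of $X$. Together with (ii), this shows that $g_B(X,X)>0$ for $X\ne0$. So $g$ is a Fisher metric. If $\delta$ is its geodesic distance, Taylor's formula gives
\begin{equation}\label{ratio}
D(A\|B)/\delta(A,B)^2\to\kappa
\end{equation}
as $A\neq B$ tend to a common point of $\cM$.

Applying (i) to $Z\mapsto tZ+(1-t)(\tr Z)B$, we get $D(B+t(A-B)\|B)\le D(A\|B)$ for $0\le t\le1$. Hence $D(A_n\|B)\to0$ if and only if $A_n\to B$. So $\phi$ is continuous and injective. By invariance of domain it is a homeomorphism onto an open set. By \eqref{ratio} it preserves the lengths of curves. Thus it is a distance preserving bijection between the Riemannian manifolds $\cM$ and $\phi(\cM)$, the latter with its intrinsic distance. Such a bijection is a smooth isometry by the Myers--Steenrod theorem \cite{MS}, and Theorem \ref{riem} applies.
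\end{proof}

\subsection{Proof of Theorem \ref{cstar}}

For sufficiency, note that $c$ is a uniform limit on compact squares of real linear combinations of functions $p(a)p(b)$, with $p$ a real polynomial. Since $J$ preserves Jordan products and triple products, for selfadjoint $X$ we have
\[
\omega\bigl(C\,p(JB)\,JX\,p(JB)\,JX\bigr)=\tau(p(B)Xp(B)X).
\]
As $C$ is central and $c$ is homogeneous of degree $-1$, this gives $q_{CJB}(CJX)=q_B(X)$.

Now let $\phi$ be a surjective preserver. We first show that it preserves the trace, following \cite{CGLMVW}. By \eqref{expand} and scaling in $A$, the infimum of $K(A\|B')-K(A\|B)$ over $A\in\cA^{++}$ is either $-\infty$ or $\tau(B')-\tau(B)$. It is finite when $B'=\eps1$ with $\eps$ small, since then $q_B\le q_{B'}$. The same dichotomy holds in $\cB$, and $\phi$ preserves the infimum. It follows that $\omega\circ\phi-\tau$ is constant. Both $\omega\circ\phi$ and $\tau$ have infimum zero, so
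\begin{equation}\label{qq}
\omega(\phi(A))=\tau(A),\qquad q_{\phi(B)}(\phi(A))=q_B(A)\qquad(A,B\in\cA^{++}).
\end{equation}

\begin{claim}
We have $\phi(A)=TJ(A)T$ for some $T\in\cB^{++}$ and some Jordan $*$-isomorphism $J$.
\end{claim}

\begin{proof}
If $k=k_0$, put $\Theta(Y)=\phi(Y^{-1})^{-1}$. Then $\omega(\phi(A)^2\Theta(Y))=\tau(A^2Y)$ by \eqref{qq}, and $\phi(A)^2$ runs through $\cB^{++}$. So $\Theta$ is an additive, positively homogeneous bijection of the cones. It extends to a linear order isomorphism. Kadison's theorem gives the stated form for $\Theta$, and hence for $\phi$.

Let $k\ne k_0$. Let $\cN$ be the von Neumann algebra generated by $\cB$ on $L^2(\cB,\omega)$. The trace $\omega$ extends to a faithful normal trace on $\cN$. Let $\E$ be the centre valued trace of $\cN$. Fix $A_0,A_1\in\cA^{++}$ and put
\[
a(t)=\phi((1-t)A_0+tA_1),\qquad e(t)=\E(a(t))\qquad(0\le t\le1).
\]
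We show that $a$ is affine. Call a function on $[0,1]$ \emph{quadratic} if it is the restriction of a polynomial of degree at most two. This is a linear condition on its values at any four points.

By \eqref{qq}, for $B\in\cB^{++}$ the function $q_B(a(t))$ is quadratic, and the polynomial is nonnegative on all of $\R$. This remains true for $B\in\cN^{++}$, by Kaplansky's density theorem applied to $\log B$ and the strong continuity of the functional calculus on bounded sets. The computation in Lemma \ref{span} now shows that $\omega(Pa(t)Pa(t))$ is quadratic for each projection $P\in\cN$. By spectral approximation and polarization, so is $\omega(Ya(t)Za(t))$ for all $Y,Z\in\cN$. Thus $a(t)Za(t)$ is quadratic for all $Z\in\cN$.

In particular $H(t)=a(t)^2$ is quadratic, and so is $U^*a(t)Ua(t)$ for each unitary $U\in\cN$. By Dixmier's approximation theorem \cite[Section 8.3]{KR}, any finitely many elements of $\cN$ can be brought arbitrarily close to their images under $\E$ by a single convex combination of inner automorphisms. Hence $G(t)=e(t)a(t)$ and $p(t)=\E(G(t))=e(t)^2$ are quadratic. We regard $G,H,p$ as polynomials on $\R$. They have selfadjoint coefficients and satisfy $G^2=pH$.

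For central $z\in\cN^{++}$ we have $q_{z^{-1}}(a(t))=\omega(zH(t))$. So $\E(H(t))\ge0$ for all real $t$. Also $p\,\E(H)=\E(G^2)\ge0$ on $\R$. At each point of the spectrum of the centre, $\E(H)$ is a nonzero polynomial. So at that point $p$ is nonnegative on $\R$, and $e=\sqrt p$ is convex on $[0,1]$. But $\omega(e(t))=\omega(a(t))$ is affine by \eqref{qq}. Since $\omega$ is faithful, $e$ is affine.

In any irreducible representation $\pi$ of $\cN$, the function $\pi(e(t))$ is scalar and affine. Lemma \ref{rat} shows that $\pi(a)=\pi(G)/\pi(e)$ is affine. Hence $a$ is affine, and so is $\phi$. The limit of $\phi(tA)$ as $t\to0$ is positive and has trace zero, so it vanishes. Thus $\phi$ extends to a linear order isomorphism, and Kadison's theorem applies.
\end{proof}

Put $C=T^2$. By \eqref{qq}, $\omega(CJ(X))=\tau(X)$ for all $X$. The trace $\tau$ vanishes on elements of the form $Y^2X+XY^2-2YXY$, and $J$ preserves this expression. So $\omega(C(Y^2X+XY^2-2YXY))=0$ for all selfadjoint $X,Y\in\cB$. Taking $X=C$ gives $\omega(|CY-YC|^2)=0$. Thus $C$ is central and $\phi=CJ$.

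\subsection{Proof of Theorem \ref{inf} --- part one}

We prove (a). The reduction to pure states and the recovery of the eigenvalues follow the pattern of \cite{Mol08} and \cite{CGLMVW}.

Write $A\prec B$ if $K(A\|B)<\infty=K(B\|A)$. If $B$ has finite rank, then $K(A\|B)<\infty$ exactly when $\supp A\subseteq\supp B$. So a state $B$ has rank at least $n$ if and only if there is a chain $A_1\prec\dots\prec A_n=B$; for existence, use normalized spectral truncations of $B$. The bijection $\phi$ therefore preserves rank. It maps the states supported in a finite dimensional subspace onto those supported in a subspace of the same dimension. By Theorem \ref{main} it preserves transition probabilities between pure states. By Wigner's theorem we may assume that $\phi$ fixes all pure states.

Then $K(P\|B)=K(P\|\phi(B))$ for every state $B$ and every rank-one projection $P$. Let $P$ project onto a unit vector $x\in\supp B$, and let $P_a$ be the spectral projections of $B$. Then
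\[
K(P\|B)+1=\sum_{a,b}c(a,b)\|P_ax\|^2\|P_bx\|^2,
\]
and $c(a,b)\ge2/(a+b)$ for $k\in\cK_{op}$, see \cite{TKRWV}.

Suppose that $B$ and $\phi(B)$ agree on a common finite dimensional invariant subspace $F$, starting with $F=\{0\}$. Let $\lambda$ be the norm of $B|_{F^\perp}$. If $\lambda>0$, the minimum of $K(P\|B)+1$ over $x\perp F$ is $1/\lambda$, and it is attained exactly at the eigenvectors belonging to $\lambda$. If $\lambda=0$, all these values are infinite. The same holds for $\phi(B)$. So the two operators have the same top eigenvalue and eigenspace on $F^\perp$. Adding this eigenspace to $F$ and repeating, we exhaust the nonzero eigenvalues of both and obtain $\phi(B)=B$.

\subsection{Proof of Theorem \ref{inf} --- part two}

For (b) we show that the classical $\chi^2$-divergence is universal. The scheme of successive approximations is that of Nash \cite{Nash}. A related theorem of L\^e \cite{Le} realizes a given metric and cubic tensor by a family of probability distributions. Here the divergence itself has to be matched at all pairs of points.

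Let $\Omega\subset\R^m$ be compact and convex with nonempty interior. Let $\mathcal Q$ be the space of functions
\[
\Delta(x,y)=\langle G(x,y)(x-y),x-y\rangle\qquad(x,y\in\Omega),
\]
where $G$ is continuous with symmetric matrix values. Give it the norm $\sup_{x\ne y}|\Delta(x,y)|/|x-y|^2$. Call $\Delta$ \emph{coercive} if $\Delta(x,y)\ge\delta|x-y|^2$ for some $\delta>0$. For a smooth function $p>0$ on $\Omega$ put
\[
\chi_p(x,y)=\frac{(p(x)-p(y))^2}{p(y)}.
\]
Then $\chi_p\in\mathcal Q$, and $\chi_{tp}=t\chi_p$ for $t>0$.

\begin{lemma}\label{nash}
If $\Delta\in\mathcal Q$ is coercive and $\mu>0$, there is a sequence of smooth positive functions $p_j$ on $\Omega$ with $\sum_jp_j=\mu$ and $\sum_j\chi_{p_j}=\Delta$.
\end{lemma}

\begin{proof}
Call an element of $\mathcal Q$ \emph{approximable} if, for every $\mu>0$, it is a norm limit of finite sums $\sum\chi_{p_j}$ with $\sum p_j=\mu$. The approximable elements form a closed set which is stable under addition.

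\emph{Step 1. If $f$ and $\psi\ge0$ are smooth, then $\psi(y)(f(x)-f(y))^2$ is approximable.} We may assume $\psi>0$. Fix $a\ge1+\max|f|$, and for large $N$ put
\[
\eps=e^{-N\psi},\qquad r_s=\sqrt{(f-s)^2+\eps^2}\qquad(|s|\le a).
\]
All estimates below are uniform on $\Omega$ as $N\to\infty$. The Lipschitz constant of $\eps$ tends to zero, and direct integration gives
\begin{equation}\label{log}
\int_{-a}^a\frac{ds}{r_s(y)}=2N\psi(y)+O(1).
\end{equation}
Fix $x,y$. Put $h=f(x)-f(y)$, $u=f(y)-s$, $\eps_0=\eps(y)$, and
\[
r=\sqrt{u^2+\eps_0^2},\qquad r'=\sqrt{(u+h)^2+\eps_0^2},\qquad\vartheta=\frac{2u+h}{r+r'}\in[-1,1].
\]
Then $r_s(y)=r$ and $r_s(x)-r_s(y)=h\vartheta+o(1)|x-y|$.

We have $r+r'-|2u+h|\le2\eps_0$ unless $u$ and $u+h$ have opposite signs. In that case the bound is $2\eps_0+2|u|$, and $|u|\le|h|\le r+r'$. So for $h\ne0$,
\[
\int_\R\frac{1-|\vartheta|}{r}\,du\le\int_\R\frac{2\eps_0}{r^2}\,du+\int_{|u|\le|h|}\frac{2}{|h|}\,du=2\pi+4.
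\]
Together with \eqref{log} this yields
\[
\frac1{2N}\int_{-a}^a\chi_{r_s}(x,y)\,ds=\psi(y)h^2+o(1)|x-y|^2.
\]
For fixed $N$, the map $s\mapsto\chi_{r_s}$ is norm continuous. So the left side is a norm limit of Riemann sums $\sum_{j=1}^n\chi_{p_j}$, where $p_j=\frac{a}{nN}r_{s_j}$. The supremum and the Lipschitz constant of $\sum_{j=1}^np_j$ are $O(1/N)$. Hence $p_0=\mu-\sum_{j=1}^np_j$ is positive for large $N$, and $\chi_{p_0}$ has norm $O(N^{-2})$. This proves Step 1.

\emph{Step 2. Every coercive $\Delta$ is approximable.} Fix $\eta>0$ and $z\in\Omega$. The matrix $G_0=G(z,z)$ is positive definite, by coercivity at interior points and continuity. The function
\[
w(x)=\left(\frac{\Delta(x,z)}{\langle G_0(x-z),x-z\rangle}\right)^{1/2},\qquad w(z)=1,
\]
is continuous on $\Omega$. Choose a smooth $\tilde w$ equal to $1$ near $z$, and put $F(x)=\tilde w(x)G_0^{1/2}(x-z)$. If $\tilde w$ is uniformly close enough to $w$, then
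\begin{equation}\label{local}
\bigl|\,|F(x)-F(y)|^2-\Delta(x,y)\bigr|\le\eta|x-y|^2\qquad(x\in\Omega)
\end{equation}
holds for $y=z$, even with $\eta/2$ in place of $\eta$. It also holds when $x$ and $y$ both lie in a small ball about $z$, since $\tilde w=1$ there and $G$ is continuous. By uniform continuity for $x$ outside that ball, \eqref{local} holds for all $y$ in some neighbourhood of $z$.

Cover $\Omega$ by finitely many such neighbourhoods, with maps $F_i$, and take a subordinate smooth partition of unity $\psi_i$. Then $\sum_i\psi_i(y)|F_i(x)-F_i(y)|^2$ is within $\eta$ of $\Delta$. It is approximable by Step 1, applied to the coordinates of the $F_i$.

\emph{Step 3. Iteration.} Put $\Delta_0=\Delta$. Given a coercive $\Delta_n$, Step 2 applied to $\Delta_n/2$ gives finitely many $p_j$ with sum $2^{-n-1}\mu$ such that $\Delta_{n+1}=\Delta_n-\sum\chi_{p_j}$ satisfies
\[
\tfrac14\Delta_n\le\Delta_{n+1}\le\tfrac34\Delta_n.
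\]
So $\Delta_{n+1}$ is coercive, and $\Delta_n\to0$. The functions chosen at all stages together form the required sequence.
\end{proof}

To apply the lemma, we write $K$ as a series of finite dimensional terms. Since $1/k$ is operator monotone, $1/c$ extends to a continuous function $M$ on $[0,\infty)^2$ which represents an operator mean $\sigma$ in the sense of Kubo and Ando \cite{KA}. Such a mean is monotone in both variables and satisfies $\Pi(S\,\sigma\,T)\Pi\le(\Pi S\Pi)\,\sigma\,(\Pi T\Pi)$ for every projection $\Pi$. For bounded $B\ge0$, let $M_B=M(L_B,R_B)=L_B\,\sigma\,R_B$ act on the Hilbert--Schmidt operators. Computing in an eigenbasis of $B$, and using $M(0,0)=0$, we get
\begin{equation}\label{var}
K(A\|B)=\sup_Y\bigl(2\tr(A-B)Y-\langle M_BY,Y\rangle\bigr)\qquad(A,B\in\cS(\cH)),
\end{equation}
where $Y$ runs through the selfadjoint Hilbert--Schmidt operators.

Let $P_n$ be projections of rank $n$ increasing to $I$. Put $B_n=P_nBP_n+P_n/n$ and
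\[
D_n(A,B)=q_{B_n}(P_n(A-B)P_n)=\sup_{Y=P_nYP_n}\bigl(2\tr(A-B)Y-\langle M_{B_n}Y,Y\rangle\bigr).
\]
Apply the two properties of $\sigma$ with $\Pi(Y)=P_nYP_n$. For $Y=P_nYP_n$ they show that $\langle M_{B_n}Y,Y\rangle$ dominates both $\langle M_{B_{n+1}}Y,Y\rangle$ and $\langle M_BY,Y\rangle$. Hence $D_n\le D_{n+1}\le K$. Moreover $B_n\to B$ in norm, so $M_{B_n}\to M_B$ in norm. The operators $Y$ with $Y=P_nYP_n$ for some $n$ are dense. So \eqref{var} gives $D_n\to K$ pointwise, infinite values included.

With $D_0=0$, put
\[
\Delta^{(n)}=(1-2^{-n})D_n-(1-2^{1-n})D_{n-1}\qquad(n\ge1).
\]
Then $K=\sum_n\Delta^{(n)}$ and $\Delta^{(n)}\ge2^{-n}D_n$. The function $\Delta^{(n)}$ depends only on $x=P_nAP_n$ and $y=P_nBP_n$. These range over the convex body of positive operators on $P_n\cH$ of trace at most one, and there $\Delta^{(n)}$ is a coercive element of $\mathcal Q$.

Apply Lemma \ref{nash} to each $\Delta^{(n)}$ with $\mu=2^{-n}$, and list all the resulting functions in one sequence. We obtain positive functions $p_j$ on $\cS(\cH)$ with
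\[
\sum_jp_j(A)=1,\qquad\sum_j\frac{(p_j(A)-p_j(B))^2}{p_j(B)}=K(A\|B).
\]
Thus $\phi(A)=\operatorname{diag}(p_1(A),p_2(A),\dots)$ preserves $K$.

Finally, if $P,Q$ are orthogonal rank-one projections, then $K(P\|(P+Q)/2)=1$. If $\phi$ were affine, this value would equal
\[
\sum_j\frac{(p_j(P)-p_j(Q))^2}{2(p_j(P)+p_j(Q))},
\]
which is less than $1$ because all $p_j$ are positive. This completes the proof of Theorem \ref{inf}.

\section{Conclusion, open problems}

Both problems of \cite{CGLMVW} are settled by Theorem \ref{main}: in finite dimensions, every preserver of every quantum $\chi^2$-divergence is a Wigner symmetry. By Theorem \ref{inf}, on a separable infinite dimensional space the same holds for surjective maps, while without surjectivity even affinity fails.

Two cases are not covered by our methods. The first is that of preservers $\cS(\cH)\to\cS(\cH')$ with $\dim\cH<\dim\cH'<\infty$. The dimension count in Claim \ref{count} is then unavailable, and Lemma \ref{nash} uses infinitely many coordinates. We do not know whether such maps must be affine. The second is that of surjective preservers on the normal states of an arbitrary von Neumann algebra, where there may be no trace.

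\end{document}
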